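\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\IS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\E}{\mathbb{E}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Elementary analysis of lognormal diffusions on the sphere]
{An elementary convergence analysis for lognormal diffusions on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60G60, 60H35, 41A25, 65C30, 65N30, 65N35}
\keywords{Isotropic Gaussian random fields, lognormal coefficients, spherical
polynomials, elliptic regularity, Galerkin methods, multilevel Monte Carlo methods}

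\begin{abstract}
A short proof is given of the theorem of Herrmann, Lang, and Schwab on
multilevel Monte Carlo Finite Element and Spectral approximations of diffusion
equations with isotropic lognormal coefficients on the sphere. The hypotheses
and the rates are unchanged. Sobolev regularity of all admissible orders,
integer or fractional, is obtained from one inequality for the tails of the
spherical harmonics expansion of the solution. A single random variable with
finite exponential moments controls the coefficient, the solution, and all
discretization errors. No charts, H\"older spaces, multiplier theorems, or
elliptic regularity results enter the regularity proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the random elliptic equation
\begin{equation}\label{eq:pde}
 -\nabla\cdot(a\nabla u)=f \quad\text{on }\IS^2,\qquad a=\exp(T).
\end{equation}
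The source term $f$ is deterministic, and $T$ is a continuous isotropic Gaussian
random field (iGRF for short) whose angular power spectrum
$(A_\ell,\ell\in\N_0)$ satisfies, for some $\beta>0$,
\begin{equation}\label{eq:decay}
 K:=\sum_{\ell\ge1}A_\ell\,\ell^{1+\beta}<+\infty .
\end{equation}
Herrmann, Lang, and Schwab~\cite{HLS} proved that $u\in L^p(\Omega;H^{1+s}(\IS^2))$
for all finite $p$ whenever $s<\beta/2$ and $f\in H^{-1+s}(\IS^2)$. From this they
derived convergence rates for Galerkin discretizations and their main result, the
error bound for the multilevel Monte Carlo (MLMC for short)
method~\cite[Theorem~5.2]{HLS}. Our aim is to prove these statements, in the same
generality, by elementary means.

The proof in~\cite{HLS}, which builds on~\cite{Herrmann,LS}, passes through
H\"older spaces. The coefficient is treated with a Sobolev embedding, a composition
estimate, and Fernique's theorem. For $s<1$, the equation is localized with an atlas
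and the Euclidean regularity estimate of~\cite{CST} is applied. Larger $s$ are
reached by induction, using a pointwise multiplier theorem. Among later works,
\cite{BD} studies sparse polynomial approximation for~\eqref{eq:pde}, and~\cite{SS}
obtains explicit regularity bounds on Euclidean domains by interpolation of function
spaces, again starting from H\"older coefficients. We know of no proof of the results
of~\cite{HLS} that dispenses with this theory.

Here we measure smoothness by polynomial approximation alone. Degrees add when
polynomials are multiplied, and the Laplace--Beltrami operator does not raise them.
Expanding the exponential series therefore gives polynomial approximations of $a$.
Testing~\eqref{eq:pde} with a tail of the expansion of $u$ then shows that this tail
is smaller than an earlier one by a fixed factor, up to approximation errors of the
data (Lemma~\ref{lem:tail}). One integration turns this into the
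$H^{1+s}(\IS^2)$ bound, for every $s>0$ in the same way.

These ideas have precedents. The inverse of a banded or nearly banded operator is
nearly banded~\cite{DMS,Jaffard}. See~\cite{BL} for a proof by Neumann series,
\cite{AL,GK} for the theory of approximation algebras, and~\cite{CNV} for
applications to Fourier--Galerkin methods. Lemma~\ref{lem:tail} is in essence one
step of that Neumann series, used like the hole-filling inequality of
Widman~\cite{Widman}. Lemma~\ref{lem:X} is a bound of Salem--Zygmund type~\cite{SZ},
proved by Nikol'ski\u{\i}'s inequality and a moment computation as
in~\cite[Theorem~2.2]{HLS}. Lemma~\ref{lem:a} is the usual submultiplicative weight
argument. The passage from regularity to Galerkin and MLMC errors is
standard~\cite{BSZ,Giles} and follows~\cite{HLS}. Our contribution is to combine
these devices into a direct proof. Beyond textbook material, it quotes only the
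expansion of an iGRF in spherical harmonics and the integer order Finite Element
approximation estimate~\eqref{eq:fe}.

We write $\nabla$, $\nabla\cdot$, and $\Delta$ for the gradient, divergence, and
Laplace--Beltrami operator on~$\IS^2$. The inner product and norm of $L^2(\IS^2)$ are
$(\cdot,\cdot)$ and $\|\cdot\|$, and $\|\cdot\|_\infty$ is the maximum norm. All
functions are real-valued. Constants $C$ are deterministic and never depend on
truncation levels, mesh widths, or sample numbers.

Section~\ref{sec:fields} treats the coefficient and Section~\ref{sec:reg} the
solution. Galerkin errors are bounded in Section~\ref{sec:discr}, and the main theorem
is proved in Section~\ref{sec:mlmc}. The appendix, which the main text does not use,
recovers the H\"older estimates of~\cite{HLS} for $T$ and~$a$.

\section{Gaussian and lognormal fields on the sphere}\label{sec:fields}

Let $(Y_{\ell m},\ell\in\N_0,|m|\le\ell)$ be the orthonormal basis of real spherical
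harmonics. It satisfies (see, e.g., \cite[Section~3.4]{MP})
\[
 -\Delta Y_{\ell m}=\ell(\ell+1)Y_{\ell m},\qquad
 \sum_{|m|\le\ell}Y_{\ell m}(x)^2=\frac{2\ell+1}{4\pi}.
\]
For real $t\ge0$, let $\cP_t$ be the span of the $Y_{\ell m}$ with $\ell\le t$, and let
$\Pi_t$ be the orthogonal projection onto it. The space $\cP_t$ consists of the
restrictions to $\IS^2$ of the polynomials of degree at most $t$. Hence
\begin{equation}\label{eq:alg}
 \cP_t\cdot\cP_{t'}\subset\cP_{t+t'},\qquad \Delta\cP_t\subset\cP_t .
\end{equation}
The Cauchy--Schwarz inequality and $\sum_{\ell<n}(2\ell+1)=n^2$ give
\begin{equation}\label{eq:nik}
 \|P\|_\infty^2\le\frac{n^2}{4\pi}\|P\|^2,\qquad P\in\cP_{n-1},\ n\in\N .
\end{equation}

From now on $T$ is a continuous iGRF that satisfies~\eqref{eq:decay}. By
\cite[Theorem~5.13]{MP} and \cite[Corollary~2.5]{LS}, it has the expansion
\[
 T=\E(T)+\sum_{\ell\ge0}\sqrt{A_\ell}\sum_{|m|\le\ell}\xi_{\ell m}Y_{\ell m}
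\]
with constant $\E(T)$ and independent standard normal $\xi_{\ell m}$. We put
$T^L:=\Pi_LT$ and $a^L:=\exp(T^L)$ for $L\in\N_0$. The value $L=\infty$ stands for no
truncation, so that $T^\infty=T$ and $a^\infty=a$.

Split $T$ into the blocks $T_0:=\Pi_0T$ and $T_j:=(\Pi_{2^j-1}-\Pi_{2^{j-1}-1})T$,
$j\in\N$. For $r>0$ define
\[
 Z_j:=\max_{0\le L<2^j}\|\Pi_LT_j\|_\infty,\qquad X=X_r:=\sum_{j\ge0}2^{jr}Z_j .
\]
All pathwise estimates below are stated in terms of $X$, so we begin with its moments.

\begin{lemma}\label{lem:X}
Let $r\in(0,\beta/2)$. There is a constant $C$, depending only on $r$ and $\beta$,
such that
\[
 \|X\|_{L^n(\Omega)}\le\|T_0\|_{L^n(\Omega)}+C\sqrt{nK},\qquad n\in\N .
\]
In particular, $\E(e^{pX})<+\infty$ for every $p\in[1,+\infty)$.
\end{lemma}

\begin{proof}
Let $j,q\in\N$ and $P:=\Pi_LT_j$. Each $P(x)$ is a centered Gaussian variable with
variance at most
\[
 \sum_{2^{j-1}\le\ell<2^j}A_\ell\frac{2\ell+1}{4\pi}\le 2^{-(j-1)\beta}K=:\sigma_j^2 ,
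\]
so $\E(P(x)^{2q})\le(2q)^q\sigma_j^{2q}$. Applying~\eqref{eq:nik} to
$P^q\in\cP_{q2^j-1}$ yields
$\E(\|P\|_\infty^{2q})\le(q2^j)^2(2q)^q\sigma_j^{2q}$. We sum over the $2^j$ values of
$L$ and use $\sqrt2\,q^{1/q}\le3$ to get
\[
 \|Z_j\|_{L^{2q}(\Omega)}\le3\sqrt q\;2^{3j/(2q)}\sigma_j .
\]
With $\eta:=\beta/2-r$ and $q:=n\lceil3/\eta\rceil$, this implies
$2^{jr}\|Z_j\|_{L^n(\Omega)}\le C\sqrt{nK}\,2^{-j\eta/2}$. Summation over $j$ proves
the first claim. Since $T_0$ is a Gaussian constant, it follows that
$\|X\|_{L^n(\Omega)}\le C'\sqrt n$ for some $C'$. Therefore
$\E(e^{pX})\le1+\sum_{n\ge1}(pC')^nn^{n/2}/n!<+\infty$.
\end{proof}

For a continuous function $\tilde a$, let
\[
 d_t(\tilde a):=\inf_{b\in\cP_t}\|\tilde a-b\|_\infty .
\]
The next lemma contains everything we need to know about the lognormal field.

\begin{lemma}\label{lem:a}
Let $r\in(0,\beta/2)$. Almost surely, for all $L\in\N_0\cup\{\infty\}$ and $t\ge0$,
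\[
 e^{-X}\le a^L\le e^X,\qquad
 \|a-a^L\|_\infty\le2e^{2X}(1+L)^{-r},\qquad
 d_t(a^L)\le e^X(1+t)^{-r}.
\]
\end{lemma}

\begin{proof}
Fix a realization with $X<+\infty$ and put $b_j:=\Pi_LT_j\in\cP_{2^j-1}$. Since
$\|b_j\|_\infty\le Z_j$, the series $T^L=\sum_jb_j$ converges uniformly and
$\|T^L\|_\infty\le X$. This is the first bound. For finite $L$ we have $b_j=T_j$ unless
$2^j>1+L$. Thus $\|T-T^L\|_\infty\le2X(1+L)^{-r}$, and the mean value theorem gives
the second bound.

For the third, multiply out the exponential series:
\[
 a^L=\sum_{n\ge0}\ \sum_{j_1,\dots,j_n\ge0}\frac{b_{j_1}\cdots b_{j_n}}{n!}
 =:\sum_\nu P_\nu .
\]
Give the term with index $\nu=(j_1,\dots,j_n)$ the weight
$w_\nu:=2^{j_1+\dots+j_n}$. Its degree is at most
$\sum_i(2^{j_i}-1)\le w_\nu-1$. Since the weights are multiplicative,
\begin{equation}\label{eq:weights}
 P_\nu\in\cP_{w_\nu-1},\qquad
 \sum_\nu w_\nu^r\|P_\nu\|_\infty\le\sum_{n\ge0}\frac{X^n}{n!}=e^X .
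\end{equation}
The terms with $w_\nu\le1+t$ sum to an element of the closed subspace $\cP_t$.
By~\eqref{eq:weights}, the sum of the others has maximum norm at most $e^X(1+t)^{-r}$.
\end{proof}

\section{Well-posedness and regularity of solutions}\label{sec:reg}

We work in $V:=H^1(\IS^2)/\R$, the space of $H^1(\IS^2)$ functions with mean zero,
with the norm $\|v\|_V:=\|\nabla v\|$. The components
$v_\ell:=(\Pi_\ell-\Pi_{\ell-1})v$, $\ell\in\N$, of $v\in V$ are orthogonal in $V$, and
$\|v_\ell\|_V^2=\ell(\ell+1)\|v_\ell\|^2$. For $s,t\ge0$, put
\[
 |v|_s^2:=\sum_{\ell\ge1}\ell^{2s}\|v_\ell\|_V^2,\qquad
 \tau_t(v)^2:=\|v-\Pi_tv\|_V^2=\sum_{\ell>t}\|v_\ell\|_V^2 .
\]
On $V$, the norm $|v|_s$ is equivalent to
$\|v\|_{H^{1+s}(\IS^2)}=\|(1-\Delta)^{(1+s)/2}v\|$. Termwise integration shows that
\begin{equation}\label{eq:layer}
 |v|_s^2=\int_0^\infty\tau_t(v)^2\;2s\,t^{2s-1}\,\dd t,\qquad s>0 .
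\end{equation}

Let $f\in H^{-1}(\IS^2)$ satisfy $f(1)=0$, and let $g:=(-\Delta)^{-1}f\in V$. Then
$f(v)=(\nabla g,\nabla v)$ for $v\in V$, and $|g|_s$ is equivalent to
$\|f\|_{H^{-1+s}(\IS^2)}$.

We first consider deterministic coefficients. For $\lambda\ge1$, call $\tilde a$
\emph{$\lambda$-elliptic} if it is continuous and $\lambda^{-1}\le\tilde a\le\lambda$.
For such $\tilde a$ and a closed subspace $W\subset V$, the Lax--Milgram lemma
provides a unique $\tilde u=\Phi^W(\tilde a)\in W$ with
\begin{equation}\label{eq:weak}
 (\tilde a\nabla\tilde u,\nabla v)=(\nabla g,\nabla v)\quad\forall v\in W,
 \qquad\text{and}\qquad\|\tilde u\|_V\le\lambda\|g\|_V .
\end{equation}
The following form of Strang's lemma compares two such solutions.

\begin{lemma}\label{lem:strang}
Let $W\subset W'\subset V$ be closed subspaces and let $a_1,a_2$ be
$\lambda$-elliptic. Then $u_1:=\Phi^{W'}(a_1)$ and $u_2:=\Phi^W(a_2)$ satisfy
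\[
 \|u_1-u_2\|_V\le(1+\lambda^2)\inf_{w\in W}\|u_1-w\|_V
 +\lambda^2\|a_1-a_2\|_\infty\|g\|_V .
\]
In particular, each $\Phi^W$ is continuous with respect to the maximum norm.
\end{lemma}

\begin{proof}
For $w\in W$ and $z:=u_2-w$, the two equations give
\[
 \lambda^{-1}\|z\|_V^2\le(a_2\nabla z,\nabla z)
 =((a_1-a_2)\nabla u_1,\nabla z)+(a_2\nabla(u_1-w),\nabla z).
\]
Hence $\|z\|_V\le\lambda^2\|a_1-a_2\|_\infty\|g\|_V+\lambda^2\|u_1-w\|_V$, and the
triangle inequality proves the estimate. Continuity follows by taking $W'=W$.
\end{proof}

The next inequality takes the place of elliptic regularity theory.

\begin{lemma}\label{lem:tail}
Let $\tilde a$ be $\lambda$-elliptic and $\tilde u:=\Phi^V(\tilde a)$. Then, for all
$t,t'\ge0$,
\[
 \tau_{t+t'}(\tilde u)\le(1-\lambda^{-2})\,\tau_t(\tilde u)+\tau_{t+t'}(g)
 +d_{t'}(\tilde a)\|g\|_V .
\]
\end{lemma}

\begin{proof}
Put $v:=\tilde u-\Pi_{t+t'}\tilde u$ and $w:=\Pi_t\tilde u$, and let $b\in\cP_{t'}$.
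The product rule and~\eqref{eq:alg}, applied with $c:=\lambda-b\in\cP_{t'}$, show that
\[
 2\,\nabla\cdot(c\nabla w)=\Delta(cw)+c\Delta w-w\Delta c\in\cP_{t+t'} .
\]
As $v$ is orthogonal to $\cP_{t+t'}$, integration by parts gives
$((\lambda-b)\nabla w,\nabla v)=0$. Together with~\eqref{eq:weak} and
$\|v\|_V^2=(\nabla\tilde u,\nabla v)$, this yields
\begin{align*}
 \lambda\|v\|_V^2
 &=(\nabla g,\nabla v)+((\lambda-\tilde a)\nabla\tilde u,\nabla v)\\
 &=(\nabla(g-\Pi_{t+t'}g),\nabla v)+((\lambda-\tilde a)\nabla(\tilde u-w),\nabla v)
   +((b-\tilde a)\nabla w,\nabla v).
\end{align*}
We have $0\le\lambda-\tilde a\le\lambda-\lambda^{-1}$ and
$\|w\|_V\le\|\tilde u\|_V\le\lambda\|g\|_V$. So the Cauchy--Schwarz inequality implies
\[
 \lambda\|v\|_V\le\tau_{t+t'}(g)+(\lambda-\lambda^{-1})\,\tau_t(\tilde u)
 +\lambda\|\tilde a-b\|_\infty\|g\|_V .
\]
Divide by $\lambda\ge1$ and take the infimum over $b$.
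\end{proof}

\begin{proposition}\label{prop:reg}
Let $0\le s<r$. Suppose that $\tilde a$ is $\lambda$-elliptic and that
$d_t(\tilde a)\le\lambda(1+t)^{-r}$ for all $t\ge0$. Then
\[
 |\Phi^V(\tilde a)|_s\le C\lambda^{2s+3}|g|_s ,
\]
where $C$ depends only on $r$ and $s$.
\end{proposition}

\begin{proof}
The case $s=0$ is~\eqref{eq:weak}, so let $s>0$. Put $\tilde u:=\Phi^V(\tilde a)$,
$\theta:=\lambda^{-2}$, and $\delta:=\theta/(2+2s)$. Bernoulli's inequality gives
$(1-\delta)^s\ge(1-\delta)^{1+s}\ge1-\theta/2$, whence
$(1-\theta)(1-\delta)^{-s}\le1-\theta/2$. By Lemma~\ref{lem:tail},
\[
 \tau_t(\tilde u)\le(1-\theta)\,\tau_{(1-\delta)t}(\tilde u)+\tau_t(g)
 +\lambda(1+\delta t)^{-r}\|g\|_V,\qquad t\ge0 .
\]
For $R>0$, take the norm of $L^2((0,R),2s\,t^{2s-1}\dd t)$ on both sides. The norm
$N_R$ of the left side is finite, because $\tau_t(\tilde u)\le\|\tilde u\|_V$.
Rescaling $t$ in the first and last terms on the right and using~\eqref{eq:layer} in
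the middle one, we find
\[
 N_R\le(1-\theta)(1-\delta)^{-s}N_R+|g|_s+\lambda\delta^{-s}I\,\|g\|_V,
 \qquad I^2:=\int_0^\infty\frac{2s\,t^{2s-1}}{(1+t)^{2r}}\,\dd t<+\infty .
\]
Since $\|g\|_V\le|g|_s$, it follows that
$N_R\le2\theta^{-1}(1+\lambda\delta^{-s}I)|g|_s\le C\lambda^{2s+3}|g|_s$.
Let $R\to+\infty$ and use~\eqref{eq:layer} again.
\end{proof}

We return to random coefficients and define $u^L:=\Phi^V(a^L)$. Thus $u:=u^\infty$ is
the unique weak solution of~\eqref{eq:pde} in $V$. The following theorem
contains~\cite[Theorem~3.7]{HLS}.

\begin{theorem}\label{thm:reg}
Let $s\in[0,\beta/2)$, $f\in H^{-1+s}(\IS^2)$, and $r\in(s,\beta/2)$. Then, almost
surely,
\begin{equation}\label{eq:pathreg}
 |u^L|_s\le Ce^{(2s+3)X_r}\|f\|_{H^{-1+s}(\IS^2)}
 \qquad\text{for all }L\in\N_0\cup\{\infty\}.
\end{equation}
Consequently, for every $p\in[1,+\infty)$, the solutions $u$ and $u^L$ belong to
$L^p(\Omega;H^{1+s}(\IS^2))$, with norms bounded uniformly in $L$.
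\end{theorem}

\begin{proof}
By Lemma~\ref{lem:a}, Proposition~\ref{prop:reg} applies to $a^L$ with $\lambda=e^X$.
This proves~\eqref{eq:pathreg}, and Lemma~\ref{lem:X} bounds the moments.

It remains to check measurability. For finite $L$, the field $a^L$ is a random element
of the separable space $C^0(\IS^2)$, and so is the almost sure uniform limit $a$. By
Lemma~\ref{lem:strang}, every $\Phi^W(a^L)$ is strongly measurable in $V$. Finally,
$u^L$ is almost surely the limit in $H^{1+s}(\IS^2)$ of the finite-dimensional random
variables $\Pi_nu^L$ as $n\to+\infty$.
\end{proof}

\section{Galerkin discretization}\label{sec:discr}

For the rest of the main text, let $s\in(0,\beta/2)$ and $f\in H^{-1+s}(\IS^2)$, and
fix $r\in(s,\beta/2)$. Constants may now depend on $f$. One estimate serves for both
discretizations.

\begin{proposition}\label{prop:gal}
Let $W\subset V$ be a closed subspace, and let $\epsilon\ge0$ be such that
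$\inf_{w\in W}\|v-w\|_V\le\epsilon|v|_s$ for all $v\in V\cap H^{1+s}(\IS^2)$. Then,
almost surely, for all $L\in\N_0$,
\[
 \|u-\Phi^W(a^L)\|_V\le Ce^{(2s+5)X}\bigl((1+L)^{-s}+\epsilon\bigr),
\]
where $C$ is independent of $W$ and $\epsilon$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:strang} with $W'=V$, $a_1=a$, $a_2=a^L$, and $\lambda=e^X$. Bound
the first term by~\eqref{eq:pathreg} and the second by Lemma~\ref{lem:a}.
\end{proof}

\subsection{Finite Elements}

As in~\cite[Section~4.1]{HLS}, let $(\cT_h)$ be a regular, quasiuniform family of
curvilinear triangulations of $\IS^2$ with mesh widths $h$. For fixed $k\in\N$, let
$S^k(\IS^2,\cT_h)\subset H^1(\IS^2)$ be the space of continuous, piecewise parametric
polynomials of degree~$k$. Put $V^{h,k}:=S^k(\IS^2,\cT_h)\cap V$ and
$u^{L,h}:=\Phi^{V^{h,k}}(a^L)$. We use only that $S^k(\IS^2,\cT_h)$ contains the
constants and satisfies the standard estimate~\cite[Proposition~2.7]{Demlow}
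\begin{equation}\label{eq:fe}
 \inf_{w\in S^k(\IS^2,\cT_h)}\|\nabla(v-w)\|\le Ch^k\|v\|_{H^{k+1}(\IS^2)},
 \qquad v\in H^{k+1}(\IS^2).
\end{equation}
This leads to~\cite[Theorem~4.3]{HLS}.

\begin{theorem}\label{thm:fe}
For every $p\in[1,+\infty)$, there is a constant $C$ such that, for all $L\in\N_0$ and
all $h$,
\[
 \|u-u^{L,h}\|_{L^p(\Omega;V)}\le C\bigl((1+L)^{-s}+h^{\min\{s,k\}}\bigr).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:gal} and Lemma~\ref{lem:X}, it suffices to show that
$\epsilon=Ch^{\min\{s,k\}}$ is admissible for $W=V^{h,k}$. Subtracting its mean, we may
take $w\in V^{h,k}$ in~\eqref{eq:fe}. This settles the case $s\ge k$. If $s<k$, we
apply~\eqref{eq:fe} to $\Pi_{1/h}v$ and obtain
\[
 \inf_{w\in V^{h,k}}\|v-w\|_V\le\tau_{1/h}(v)+Ch^k|\Pi_{1/h}v|_k
 \le h^s|v|_s+Ch^kh^{s-k}|v|_s .\qedhere
\]
\end{proof}

\subsection{Spherical harmonics}

For $N\in\N_0$, the Spectral Galerkin solution is $u^L_N:=\Phi^{\cP_N\cap V}(a^L)$.
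Its error is bounded as in~\cite[Theorem~4.4]{HLS}.

\begin{theorem}\label{thm:spec}
For every $p\in[1,+\infty)$, there is a constant $C$ such that, for all $L,N\in\N_0$,
\[
 \|u-u^L_N\|_{L^p(\Omega;V)}\le C\bigl((1+L)^{-s}+(1+N)^{-s}\bigr).
\]
\end{theorem}

\begin{proof}
Since $\tau_N(v)\le(1+N)^{-s}|v|_s$, Proposition~\ref{prop:gal} applies with
$\epsilon=(1+N)^{-s}$. Lemma~\ref{lem:X} concludes the proof.
\end{proof}

\section{Convergence of the MLMC method}\label{sec:mlmc}

Let $(L_j,j\in\N_0)$ and $(N_j,j\in\N_0)$ be nondecreasing sequences in $\N$, and let
$(h_j,j\in\N_0)$ be a nonincreasing sequence of mesh widths. Put $s_0:=\min\{s,k\}$ and
\begin{align*}
 U_j&:=u^{L_j,h_j},&\rho_j&:=L_j^{-2s}+h_j^{2s_0}&&\text{for Finite Elements},\\
 U_j&:=u^{L_j}_{N_j},&\rho_j&:=\min\{L_j,N_j\}^{-2s}&&\text{for the Spectral Method}.
\end{align*}
Write $D_0:=U_0$ and $D_j:=U_j-U_{j-1}$ for $j\in\N$. Given $J\in\N_0$ and
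$M_0,\dots,M_J\in\N$, the MLMC estimator of $\E(u)$ is
\[
 E^J:=\sum_{j=0}^J\frac1{M_j}\sum_{i=1}^{M_j}D_j^{(i)},
\]
where $D_j^{(i)}$ has the law of $D_j$ and all the $D_j^{(i)}$ are independent. We can
now prove the main theorem, which is~\cite[Theorem~5.2 and Remark~5.4]{HLS}.

\begin{theorem}\label{thm:mlmc}
Let $T$ be a continuous iGRF that satisfies~\eqref{eq:decay}. Let $s\in(0,\beta/2)$,
and let $f\in H^{-1+s}(\IS^2)$ with $f(1)=0$. For either discretization, there is a
constant $C$ such that, for all $J$ and $M_0,\dots,M_J$,
\[
 \|\E(u)-E^J\|_{L^2(\Omega;V)}
 \le C\Bigl(\frac1{M_0}+\sum_{j=1}^J\frac{\rho_{j-1}}{M_j}+\rho_J\Bigr)^{1/2}.
\]
\end{theorem}

\begin{proof}
We have $\E(E^J)=\E(U_J)$. Independent centered random variables are orthogonal in
$L^2(\Omega;V)$, so
\[
 \|\E(u)-E^J\|_{L^2(\Omega;V)}^2
 =\|\E(u-U_J)\|_V^2+\sum_{j=0}^J\frac{\E(\|D_j-\E(D_j)\|_V^2)}{M_j}.
\]
Theorems~\ref{thm:fe} and~\ref{thm:spec} give $\E(\|u-U_j\|_V^2)\le C\rho_j$. Hence the
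first term is at most $C\rho_J$. As $(\rho_j)$ is nonincreasing, they also give
$\E(\|D_j\|_V^2)\le4C\rho_{j-1}$ for $j\ge1$. Finally,
$\E(\|D_0\|_V^2)\le\E(e^{2X})\|g\|_V^2$ by~\eqref{eq:weak}.
\end{proof}

The error and work bounds of~\cite[Corollary~5.3]{HLS} follow with the parameters
chosen there. We denote the Riemann zeta function by $\zeta$.

\begin{corollary}\label{cor:work}
In the Finite Element case, let $\varepsilon,\kappa>0$ and choose
\[
 L_j=\lceil h_0/h_j\rceil L_0,\qquad
 M_0=\lceil\kappa h_J^{-2s_0}\rceil,\qquad
 M_j=\lceil\kappa(h_{j-1}/h_J)^{2s_0}j^{1+\varepsilon}\rceil\quad(j\ge1).
\]
Then, with $C$ depending also on $h_0$,
\[
 \|\E(u)-E^J\|_{L^2(\Omega;V)}
 \le C\bigl(1+\zeta(1+\varepsilon)/\kappa\bigr)^{1/2}h_J^{s_0}.
\]
Suppose in addition that $h_j$ is comparable to $2^{-j}h_0$, that $\kappa\ge2^{-2s_0}$,
and that one sample of $U_j$ costs $O(h_j^{-2\eta_1}(1+j)^{\eta_2})$, where $\eta_1>0$
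and $\eta_2\ge0$. Then the cost of $E^J$ is
\[
 O(\kappa h_J^{-2s_0})\quad\text{if }s_0>\eta_1,\qquad
 O\bigl(\kappa h_J^{-2\eta_1}(1+J)^{\eta_2+2+\varepsilon}\bigr)
 \quad\text{if }s_0\le\eta_1 .
\]
\end{corollary}

\begin{proof}
The choice of $L_j$ gives $\rho_j\le Ch_j^{2s_0}$. Therefore
$\rho_{j-1}/M_j\le C\kappa^{-1}j^{-1-\varepsilon}h_J^{2s_0}$, while
$1/M_0\le\kappa^{-1}h_J^{2s_0}$. Theorem~\ref{thm:mlmc} yields the error bound. Under
the additional assumptions, rounding up changes $M_j$ by a bounded factor. So the cost
is at most
\[
 C\kappa\,2^{2s_0J}\sum_{j=0}^J2^{2(\eta_1-s_0)j}(1+j)^{\eta_2+1+\varepsilon}.
\]
If $s_0>\eta_1$, the sum is bounded in $J$. Otherwise it is at most $J+1$ times its
last term.
\end{proof}

\begin{remark}
The error bound of Corollary~\ref{cor:work} holds for the Spectral Method, with the
same proof, if $h_j$ is replaced by $1/\min\{L_j,N_j\}$ and $s_0$ by $s$ in the sample
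numbers and in the estimate.
\end{remark}

\begin{remark}
The argument depends on~\eqref{eq:alg}. Unlike a proof by localization, it does not
carry over as it stands to arbitrary closed surfaces.
\end{remark}

\appendix

\section{H\"older regularity of the random fields}

Lemma~\ref{lem:X} and~\eqref{eq:weights} also imply the H\"older estimates
of~\cite[Theorems~2.2 and~2.3]{HLS}.

\begin{proposition}
Let $p\in[1,+\infty)$, $\iota\in\N_0$, and $\gamma\in(0,1)$ with
$r:=\iota+\gamma<\beta/2$. Then $T^L$ and $a^L$, $L\in\N_0\cup\{\infty\}$, are
uniformly bounded in $L^p(\Omega;C^{\iota,\gamma}(\IS^2))$. Moreover, for $L\in\N_0$
and $\varepsilon\in(0,\beta)$,
\begin{align*}
 \|T-T^L\|_{L^p(\Omega;C^{\iota,\gamma}(\IS^2))}
 &\le C\Bigl(\sum_{\ell>L}A_\ell\ell^{1+\beta}\Bigr)^{1/2},\\
 \|a-a^L\|_{L^p(\Omega;C^0(\IS^2))}
 &\le C'\Bigl(\sum_{\ell>L}A_\ell\ell^{1+\varepsilon}\Bigr)^{1/2},
\end{align*}
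where $C$ does not depend on the spectrum and neither constant depends on $L$.
\end{proposition}

\begin{proof}
Let $w\in\N$ and $P\in\cP_{w-1}$. The rotation fields
$D=x_i\partial_j-x_j\partial_i$ span every tangent plane and preserve $\cP_{w-1}$.
Along their orbits, $P$ is a trigonometric polynomial of degree less than $w$, so
Bernstein's inequality gives $\|DP\|_\infty\le w\|P\|_\infty$. Hence the derivatives of
$P$ of order $n$ are bounded by $C_nw^n\|P\|_\infty$. Using this up to $n=\iota+1$,
together with $\min\{1,y\}\le y^\gamma$ for $y\ge0$, we get
\[
 \|P\|_{C^{\iota,\gamma}(\IS^2)}\le Cw^r\|P\|_\infty .
\]
The series $T^L=\sum_j\Pi_LT_j$ and $a^L=\sum_\nu P_\nu$ therefore converge absolutely
in $C^{\iota,\gamma}(\IS^2)$. Their sums are strongly measurable and have norms at most
$CX_r$ and $Ce^{X_r}$, respectively. Lemma~\ref{lem:X} proves the first assertion.

The field $T-T^L$ is an iGRF with vanishing constant term and spectrum
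$A_\ell\mathbf 1_{\ell>L}$. Applying the same argument and Lemma~\ref{lem:X} to it
gives the first displayed estimate. For the second, use the first one with
$\varepsilon$ in place of $\beta$, with $\iota=0$ and $\gamma<\min\{1,\varepsilon/2\}$,
and with $2p$ in place of $p$. Then combine it with
$\|a-a^L\|_\infty\le e^{X_r}\|T-T^L\|_\infty$ and the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
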